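\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact eigenvalue location in graphs of small width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a symmetric matrix of order $n$ with small integer entries, given with a slick clique-width expression or a tree decomposition of width $k$. We compute the exact inertia and determinant of $B$, with high probability, in $\Ot(k^{\omega-1}n)$ \emph{bit} operations, where $\omega$ is an exponent for matrix multiplication. For planar graphs, this gives exact eigenvalue location, and the exact numbers of spanning trees and perfect matchings, in $O(n^{1.63})$ bit operations. An exponent below $3/2$ for planar determinants would allow $4$-cliques to be counted in subcubic time.
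\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many questions in spectral graph theory come down to counting the eigenvalues of a graph in an interval, a task known as \emph{eigenvalue location}. The \emph{inertia} $\In(B)=(n_+,n_0,n_-)$ of a real symmetric matrix $B$ lists its numbers of positive, zero and negative eigenvalues. To locate the eigenvalues of an adjacency matrix $A$, it suffices to find $\In(A-cI)$ at the endpoints $c$ of the interval. By Sylvester's law, this can be read from any diagonal matrix congruent to $A-cI$.

Such a diagonal matrix can be found with $O(n)$ arithmetic operations for trees \cite{JT} and cographs \cite{JTT}. F\"urer, Hoppen, Jacobs and Trevisan \cite{FHJT} extended this to graphs of clique-width $k$, using $O(k^2n)$ operations. Their algorithm climbs the parse tree of a \emph{slick $k$-expression} and summarizes each subtree by a matrix of order at most $2k$, called a box. The same bound holds for arbitrary symmetric matrices of tree-width $k$ \cite{FHT}; see \cite{FLPSW} for earlier results on rank and determinant. For planar graphs, nested dissection \cite{LRT,AY} performs Gaussian elimination with $O(n^{\omega/2})$ operations. Here $\omega$ may be any constant above the exponent of matrix multiplication, which is now known to be at most $9/4$ \cite{OpenAI,DLSW}.

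These bounds charge one unit for an operation on numbers that may have $\Omega(n)$ bits. When a path is eliminated from one end, the $j$-th pivot typically has $\Theta(j)$ bits, so the actual cost is quadratic. A balanced elimination order helps, but it meets an obstacle of its own. A box for a subgraph with $n$ vertices has about $k^2$ entries of about $n$ bits each. Eliminating with it costs $\Ot(k^\omega n)$ bit operations, and merely writing it down costs about $k^2n$. For planar graphs, where $k$ is about $\sqrt n$, these quantities are $n^{1+\omega/2}$ and $n^2$. The first is the best worst-case bound we know of for the exact inertia or determinant of a planar graph, and hence for counting its spanning trees or its perfect matchings.

Numerical methods avoid long numbers. All eigenvalues of a dense symmetric matrix can be approximated in essentially matrix multiplication time \cite{Shah,Sobczyk}. A linear system with $m$ nonzero entries and condition number $\kappa$ can be solved to accuracy $\varepsilon$ in $\Ot(mn\log(\kappa/\varepsilon))$ bit operations \cite{Kelner}. However, short approximations do not decide on which side of $c$ an eigenvalue lies. For instance, the spider with five legs of equal length has an eigenvalue within $2^{-\Omega(n)}$ of $5/2$.

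We show that the long numbers can be handled at only polylogarithmic extra cost. If a symmetric matrix with $\ell$-bit integer entries is given by a slick $k$-expression or with a tree decomposition of width $k$, then a randomized algorithm finds its exact inertia and determinant in
\[
\Ot(k^{\omega-1}n\,\ell)
\]
bit operations (Theorem~\ref{thm:main}). Nothing is assumed about rank, conditioning or the distance from $c$ to the spectrum. The bound is the cost of multiplying $n/k$ pairs of $k\times k$ matrices whose entries are as short as those of the input. For planar graphs it is $\Ot(n^{(\omega+1)/2})$, which is subquadratic for every $\omega<3$. With current matrix multiplication the exponent drops from about $17/8$ to about $13/8$. We also give evidence that, for determinants, it cannot drop below $3/2$.

The main idea is that a box contains much less information than its entries suggest. Although each entry is long, the fractional parts of its columns generate a group whose order has only $\Ot(n)$ bits. We use this to replace the box by an \emph{integer} matrix with $\Ot(k)$ rows and entries of $\Ot(n/k)$ bits, having the box as a Schur complement. The replacement is computed without ever forming the box, and its size does not deteriorate when the step is repeated.

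For polynomial matrices, reduced matrix fractions play a similar role (see \cite{KV}), but their direct analogue over the integers calls for lattice reduction. We avoid this by allowing extra rows. Our tools come from dense integer linear algebra: Storjohann's high-order lifting \cite{St05} and his outer product formula for an inverse modulo one \cite{St15}, random projections and low-rank perturbations as in \cite{EGV}, and the extraction of invariant factors in growing batches and the partial linearization used by Birmpilis, Labahn and Storjohann \cite{BLS}. What is new here is the compression theorem for Schur complements built from them, and an elimination scheme that keeps every box compressible.

Section~\ref{sec:assemblies} puts both kinds of decomposition into a common form, and Section~\ref{sec:boxes} proves the compression theorem. The algorithm is given in Section~\ref{sec:algorithm}, and a small box is compressed by hand in Section~\ref{sec:example}. Section~\ref{sec:appl} treats planar graphs and the lower bound, and Section~\ref{sec:conclusion} lists some open questions.

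\section{Assemblies}
\label{sec:assemblies}

The \emph{length} of an integer matrix is the least integer $\beta\ge1$ such that all entries are smaller than $2^\beta$ in absolute value. The spectral norm is denoted $\|\cdot\|$, and logarithms are binary. The input matrix has order $n$ and length at most $\ell$, and $1\le k\le n$.

Let $\nu=2\lceil C\log(2n\ell)\rceil$ for a large constant $C$. The notation $\Ot$ hides powers of $\nu$. Every order, length and number of steps below is bounded by a fixed power of $n\ell\nu$, and so is far smaller than $2^\nu$. An event holds \emph{with high probability} if it fails with probability at most $2^{-\Omega(\nu)}$ times such a power. We may therefore take union bounds freely. A \emph{random integer} is uniform in $\{1,\dots,2^\nu\}$.

Fix a constant $\omega\le 3$ above the exponent of matrix multiplication. We use the following known facts, where costs are in bit operations.
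\begin{itemize}
\item[(F1)] Arithmetic, greatest common divisors, Chinese remaindering and rational reconstruction on $\beta$ bits cost $\Ot(\beta)$ \cite{GG}. Integer matrices of order $m$ and length $\beta$ can be multiplied at cost $\Ot(m^\omega\beta)$. At the same cost one can invert such a matrix modulo a prime power with $O(\beta)$ bits, if it is invertible. By working modulo a random $\nu$-bit prime, one can also find with high probability a maximal set of rows that is independent over $\mathbb Q$ \cite{GG,IMH}.
\item[(F2)] For an $m\times m$ matrix $K$ over $\Z/d\Z$, one can compute at cost $\Ot(m^\omega\log 2d)$ invertible matrices $P_1,P_2$ with $P_1KP_2=\diag(c_1,\dots,c_m)$, where $c_1\mid c_2\mid\dots\mid c_m\mid d$. This is the \emph{Smith form} of $K$ \cite[Chapter 7]{St00}.
\item[(F3)] The determinant of an integer matrix of order $m$ and length $\beta$ can be computed with high probability at cost $\Ot(m^\omega\beta)$ \cite{St05}.
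\end{itemize}

A \emph{weighted slick $k$-expression} describes a symmetric matrix $B$ whose indices carry labels in $[k]=\{1,\dots,k\}$. An atom creates one index $v$, with a label and a diagonal entry $B_{vv}$. The binary operation $\oplus_{S,L,R}$ is specified by $S:[k]\times[k]\to\Z$ and $L,R:[k]\to[k]$. It takes the direct sum of its operands, and sets $B_{uv}=B_{vu}=S(i,j)$ whenever $u$ has label $i$ on the left and $v$ has label $j$ on the right. It then applies $L$ to the left labels and $R$ to the right labels. We assume that a value of $S$, $L$ or $R$ can be looked up at cost $\Ot(\ell)$. With zero diagonal and weights in $\{0,1\}$, these are the slick $k$-expressions of \cite{FHJT}, where it is shown that every graph of clique-width $k$ has one.

The algorithm works with a coarser object. A \emph{$k$-assembly} of a symmetric matrix $B$ is a tree of maximum degree at most three in which each node $a$ has a \emph{bag} of at most $k$ indices, and a symmetric integer matrix $B_a$ indexed by this bag, such that:
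\begin{itemize}
\item[(a)] the nodes whose bags contain a given index form a nonempty subtree;
\item[(b)] $B=\sum_a B_a$.
\end{itemize}
Here and below, matrices with different index sets are padded with zeros before they are added. The length of an assembly is the largest length of a matrix $B_a$. The \emph{graph} of a square matrix $B$ joins distinct indices $u,v$ when $B_{uv}$ or $B_{vu}$ is nonzero.

\begin{theorem}
\label{thm:assembly}
Let $B$ be a symmetric integer matrix of order $n$ and length at most $\ell$. Suppose that $B$ is given by a weighted slick $k$-expression, or by its nonzero entries and a tree decomposition of its graph with width $k$ and $O(n)$ bags. At cost $\Ot(kn\ell)$ one can construct an integer $h$ and an $O(k)$-assembly, with $O(n/k)$ nodes and length at most $\ell$, of a matrix $B^+$ satisfying
\begin{equation}
\label{eq:plus}
\In(B^+)=\In(B)+(h,0,h),\qquad \det B^+=(-1)^h\det B .
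\end{equation}
\end{theorem}

The proof uses an observation and a standard partition of trees.

\begin{remark}
\label{rem:hyperbolic}
Equation \eqref{eq:plus} holds for every symmetric matrix of the form
\[
B^+=\begin{pmatrix} B&*&0\\ *&*&I_h\\ 0&I_h&0\end{pmatrix},
\]
because the last block row and column clear the asterisks by a congruence of determinant one.
\end{remark}

\begin{lemma}
\label{lem:clusters}
A rooted binary tree with $O(n)$ nodes can be partitioned, at cost $\Ot(n)$, into $O(n/k)$ connected clusters, each with at most $k$ nodes and at most two child clusters.
\end{lemma}

\begin{proof}
Working upwards, mark a node when it and the unmarked components directly below it have at least $k$ nodes in total. This marks $O(n/k)$ nodes. Then mark all least common ancestors of marked nodes, which at most doubles their number. The clusters are the single marked nodes and the components of unmarked nodes. Such a component has at most one child cluster, since otherwise it would contain the least common ancestor of two marked nodes.
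\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assembly}]
Suppose first that a tree decomposition is given. By inserting bags, make it rooted and binary, with $O(n)$ nodes, so that each node is the highest occurrence of at most one index. Apply Lemma~\ref{lem:clusters} and merge the bags in each cluster. A merged bag consists of the bag at the top of the cluster and at most $k$ further indices. Assign each nonzero entry $B_{uv}$ to the lower of the highest occurrences of $u$ and $v$, whose bag contains both. This is an assembly of $B^+=B$.

Now suppose that an expression is given. For a vector $x$ of variables and a node $Q$ of the parse tree, let $s_Q$ be the vector whose $i$-th entry is the sum of the $x_v$ over the indices with label $i$ at $Q$. Let $Q',Q''$ be the children of an internal node $Q$. Reading its maps $S,L,R$ as matrices, we have
\begin{equation}
\label{eq:form}
s_Q=L_Qs_{Q'}+R_Qs_{Q''},\qquad
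x^TBx=\sum_v B_{vv}x_v^2+2\sum_Q s_{Q'}^TS_Qs_{Q''}.
\end{equation}
Apply Lemma~\ref{lem:clusters}, and introduce two vectors $y_Q,z_Q$ of $k$ new variables for the top $Q$ of each cluster. Evaluate \eqref{eq:form} inside each cluster, using $y$ in place of $s$ at the tops of its child clusters, and let $\tilde s_Q$ be the vector obtained at its own top $Q$. Give the cluster its terms of the quadratic form, together with
\[
2z_Q^T(y_Q-\tilde s_Q).
\]
This involves at most $5k$ variables, and each variable occurs in one cluster or in two adjacent ones. We thus have a $5k$-assembly of a matrix $B^+$.

The substitution $y'_Q=y_Q-\tilde s_Q$ is unitriangular. When all $y'_Q$ vanish we have $y_Q=s_Q$, and the form equals $x^TBx$. So in the variables $(x,y',z)$ the matrix has the shape in Remark~\ref{rem:hyperbolic}.

Finally, each variable entering a cluster from a leaf or a child cluster has a single label at each node above it. These labels are found with $O(k^2)$ lookups per cluster. Each matrix entry then needs at most one more lookup, at a least common ancestor.
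\end{proof}

\section{Short Boxes}
\label{sec:boxes}

In this paper a \emph{box} is a symmetric integer matrix
\begin{equation}
\label{eq:box}
M=\begin{pmatrix}E&F\\F^T&H\end{pmatrix}
\end{equation}
whose indices are divided into \emph{interior} indices, those of $E$, and \emph{boundary} indices, those of $H$. When $E$ is nonsingular, the \emph{value} of the box is
\[
\val(M)=H-F^TE^{-1}F .
\]
A \emph{realization} of a rational $r\times r$ matrix $T$ is a factorization $T=UD^{-1}V$ with $U,D,V$ integer matrices. Its order is the order of $D$, and its length is the largest of the three lengths. A sum of realized matrices is realized by a block diagonal $D$.

We measure the denominators of $T$ by the finite abelian group
\[
\Gamma(T)=(T\Z^r+\Z^r)/\Z^r .
\]
If $T$ differs from $UD^{-1}V$ by an integer matrix and $D$ has order $m$, then $\Gamma(T)$ lies in the image of $D^{-1}\Z^m/\Z^m$ under $U$. Hence
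\begin{equation}
\label{eq:den}
|\Gamma(T)|\le|\det D| .
\end{equation}

The next result is the core of the paper. Note that the size of its output does not depend on $m$ or $\beta$.

\begin{theorem}
\label{thm:compress}
Let $r,b\ge\nu$ be given integers. Let $M$ be a box of order $m$ and length $\beta$, with nonsingular interior and at most $r$ boundary indices, such that
\[
\|\val(M)\|\le2^b,\qquad |\Gamma(\val(M))|\le2^{rb}.
\]
At cost $\Ot((m+r)^\omega(\beta+b))$ one can compute, with high probability, a box of order $O(r\nu)$ and length $O(b)$ with the same value, together with the inertia and determinant of its interior.
\end{theorem}

The proof rests on three lemmas. The first is a form of high-order lifting \cite{St05}. It says that a few columns can be computed to high precision for the price of many columns at low precision.

\begin{lemma}
\label{lem:lift}
Let an $r\times r$ matrix $T$ have a realization $UD^{-1}V$ of order $m\ge r$ and length at most $\beta$, where $\beta\ge\nu$. Let $p<2^\nu$ be a prime not dividing $\det D$, and let $X$ be an $r\times s$ zero-one matrix. Then $TX$ can be computed modulo a power of $p$ exceeding $2^\tau$ at cost
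\[
\Ot\bigl(m^\omega\beta+m^{\omega-1}s(\tau+\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Write $|K|$ for the largest absolute value of an entry of $K$. Choose a power $P$ of $p$ with $2^{10\beta}\le P<2^{11\beta}$, and compute $D^{-1}$ modulo $P^2$. For $K=I$ or $K=VX$, call an integer matrix $R$ a \emph{$t$-residue} of $K$ if
\[
K=DZ+P^tR\quad\text{for some integer matrix $Z$ with }|Z|\le P^t .
\]
Every residue has $|R|\le|K|+m|D|\le2^{3\beta}$, and $K$ is a $0$-residue of itself.

Let $R'$ be a $t'$-residue of $I$ and $R''$ a $t''$-residue of $K$, with witnesses $Z'$ and $Z''$. Then
\[
K=D(Z''+P^{t''}Z'R'')+P^{t'+t''}R'R'' .
\]
Compute $W\equiv D^{-1}R'R''\pmod P$ with $|W|\le P/2$. The matrix $(R'R''-DW)/P$ is a $(t'+t''+1)$-residue of $K$, since
\[
|Z''+P^{t''}Z'R''+P^{t'+t''}W|\le P^{t'+t''}(1+m2^{3\beta}+P/2)\le P^{t'+t''+1}.
\]
This step does not use the witnesses. Repeating it gives a $(2^j-1)$-residue of $I$ for $j=0,1,\dots$. That residue turns $t$-residues $R_t$ of $VX$ for $0\le t<2^j$, placed side by side, into $t$-residues for $2^j\le t<2^{j+1}$. In this way we obtain $R_0,\dots,R_q$, where $q=O(1+\tau/\beta)$ and $P^q>2^\tau$.

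Let $Z_t$ be the witness of $R_t$, with $Z_0=0$. We have
\[
D(Z_{t+1}-Z_t)=P^t(R_t-PR_{t+1}).
\]
As $D$ is invertible modulo $p$, it follows that $Z_{t+1}-Z_t=P^tW_t$ for an integer matrix $W_t$ with $|W_t|\le P+1$. So $W_t$ is determined by computing $D^{-1}(R_t-PR_{t+1})$ modulo $P^2$. Finally,
\[
TX\equiv UZ_q=\sum_{t<q}P^t\,UW_t\pmod{P^q}.
\]
All of this takes $\Ot(1+sq/m)$ products of matrices of order $m$ and length $O(\beta)$.
\end{proof}

The second lemma trades the length of a denominator for extra rows.

\begin{lemma}
\label{lem:linearize}
Let $b\ge\nu$, let the positive integer $d$ have $g$ digits in base $\xi=2^b$, and let $u,v\in\{0,\dots,d-1\}^r$. At cost $\Ot(rgb)$ one can compute a realization $UD^{-1}V$ of order $g$ and length $O(b)$, with $|\det D|=d$, of a matrix that differs from $uv^T/d$ by an integer matrix and has all its entries in $[0,g\xi)$.
\end{lemma}

\begin{proof}
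Let $e_0,\dots,e_{g-1}$ be the standard basis of $\Z^g$. The first $g-1$ columns of $D$ are the vectors $\xi e_i-e_{i+1}$, and the last column lists the digits of $d$, least significant first. The first $g-1$ columns generate the kernel of the surjection $\Z^g\to\Z$ given by $e_i\mapsto\xi^i$, and the last column is mapped to $d$. Hence $|\det D|=d$.

Let $\Phi$ be the $r\times g$ matrix whose entry $(a,i)$ is the fractional part of $u_a\xi^i/d$. Then $U=\Phi D$ is an integer matrix of length $O(b)$. Let column $a$ of $V$ list the digits of $v_a$. The matrix $UD^{-1}V=\Phi V$ has the required properties.

One division gives the first $g+3$ digits of $u_a/d$. Three consecutive digits give an entry of $\Phi$ to within $\xi^{-3}$. Since $D$ has $O(g)$ nonzero entries, row $a$ of $U$ is found by rounding, at cost $\Ot(gb)$.
\end{proof}

For an integer matrix $K$, let $\rk_e(K)$ be the least number of generators of the group spanned by its columns modulo $e$. Recall that a subgroup of a finite abelian group needs no more generators than the group itself.

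\begin{lemma}
\label{lem:sketch}
Let $K$ be an $r\times r$ integer matrix, let $d\ge1$ and $s\ge\nu$, and let $X,Y$ be independent uniformly random $r\times8s$ zero-one matrices. With probability at least $1-2^{-\Omega(s)}\log d$, the following hold for every divisor $e$ of $d$.
\begin{itemize}
\item[(a)] $\rk_e(Y^TKX)\le s$ if and only if $\rk_e(K)\le s$.
\item[(b)] In that case $Y^TKXW\equiv Y^TK\pmod e$ has a solution $W$, and every solution satisfies $KXW\equiv K\pmod e$.
\end{itemize}
\end{lemma}

\begin{proof}
By Chinese remaindering, it suffices to treat the case where $e$ is a power of a prime $q$. There are at most $\log d$ such divisors.

A random zero-one vector lies in a given proper subspace of $\F_q^r$ with probability at most $1/2$. Consequently, if a linear map on $\F_q^r$ has rank $\rho$, then the images of $8s$ such vectors span a space of dimension at least $\min(\rho,s+1)$, except with probability $2^{-\Omega(s)}$.

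Let $\Gamma$ and $\Gamma'$ be spanned by the columns of $K$ and $KX$ modulo $e$. Apply the last observation to the surjection $\F_q^r\to\Gamma/q\Gamma$ induced by $K$. If $\rk_e(K)\le s$, then $\Gamma'$ maps onto $\Gamma/q\Gamma$, and so $\Gamma'=\Gamma$. Otherwise $\Gamma'$ needs more than $s$ generators.

Now fix $X$. The elements of $\Gamma'$ killed by $q$ form a subspace $\Sigma$ of $(e/q)\Z^r/e\Z^r\cong\F_q^r$, and $\dim\Sigma$ is the least number of generators of $\Gamma'$. Apply the observation to the map that sends $y\in\F_q^r$ to the functional $w\mapsto y^Tw$ on $\Sigma$. It shows that $Y^T$ has rank at least $\min(\dim\Sigma,s+1)$ on $\Sigma$.

If $\rk_e(K)>s$, then $Y^T\Gamma'$ therefore needs more than $s$ generators. If $\rk_e(K)\le s$, then $Y^T$ is injective on $\Sigma$, and hence on $\Gamma'=\Gamma$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
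By adding zero rows and columns, to be deleted at the end, we may assume that there are exactly $r$ boundary indices. Put
\[
T_0=\tfrac12\val(M)=H(2I)^{-1}I-F^T(2E)^{-1}F .
\]
This gives a realization of order at most $m+r$. Doubling maps $\Gamma(T_0)$ onto $\Gamma(\val(M))$ with a kernel of order at most $2^r$, so $|\Gamma(T_0)|\le2^h$ for $h=2rb$. Let $\sigma_j$ be the $j$-th largest invariant factor of $\Gamma(T_0)$, or $1$ if there are fewer than $j$ of them. Then
\begin{equation}
\label{eq:sigma}
\sigma_j\le2^{h/j},\quad\text{and $\sigma_j\Gamma(T_0)$ has a set of at most $j$ generators.}
\end{equation}
Choose a random $\nu$-bit prime $p$. With high probability it does not divide $2\det E$, and then it divides none of the denominators that occur below.

We first find the least common denominator $d_0\le2^h$ of the entries of $T_0$. Compute $T_0X$ for $\nu$ random zero-one columns, using Lemma~\ref{lem:lift} with $\tau=O(h)$ and rational reconstruction. For each prime $q\mid d_0$, the solutions of $d_0T_0x\equiv0\pmod q$ form a proper subspace. So with high probability the least common denominator of $T_0X$ is $d_0$.

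We now remove the denominators in stages $i=0,1,\dots$. Put $s_i=32^i\nu$. At the start of stage $i$ we have a matrix $T_i$, held as a realization, and a divisor $d_i$ of $d_0$ such that $K=d_iT_i$ is an integer matrix. Moreover, $T_0-T_i$ is a sum of at most $s_i/2$ matrices produced by Lemma~\ref{lem:linearize}. If $d_i=1$ we stop. Otherwise the stage has four steps.
\begin{enumerate}
\item Draw $X,Y$ as in Lemma~\ref{lem:sketch}, with $s=s_i$. Compute the integer matrices $KX$ and $Y^TK$ by applying Lemma~\ref{lem:lift} to $T_i$ and its transpose.
\item Compute the Smith form $\diag(c_1,\dots,c_{8s_i})$ of $Y^TKX$ modulo $d_i$, and let $e=c_{s_i+1}$. By Lemma~\ref{lem:sketch}(a), a divisor $e'$ of $d_i$ satisfies
\begin{equation}
\label{eq:e}
\rk_{e'}(K)\le s_i\iff e'\mid e .
\end{equation}
\item Use the Smith form to solve $Y^TKXW\equiv Y^TK\pmod e$.
\item Reduce $KX$ and $W$ modulo $d_i$, and write $(KX)W/d_i$ as a sum of $8s_i$ matrices $uv^T/d_i$. Apply Lemma~\ref{lem:linearize} to each of them, and subtract the results from $T_i$ to obtain $T_{i+1}$. Put $d_{i+1}=d_i/e$.
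\end{enumerate}
By Lemma~\ref{lem:sketch}(b), $d_iT_{i+1}\equiv K-KXW\equiv0\pmod e$, so $d_{i+1}T_{i+1}$ is an integer matrix. Also $8(s_0+\dots+s_i)\le s_{i+1}/2$. Thus the next stage can begin.

We claim that
\begin{equation}
\label{eq:progress}
\log d_{i+1}\le2h/s_i .
\end{equation}
Let $\sigma=\sigma_{s_i/2}$ and $\sigma'=\gcd(\sigma,d_i)$. Each matrix produced by Lemma~\ref{lem:linearize} has a cyclic group $\Gamma$. By \eqref{eq:sigma}, the group $\sigma\Gamma(T_i)$ therefore lies in a group with $s_i/2+s_i/2$ generators. Since $d_i$ kills $\Gamma(T_i)$, we have $\sigma\Gamma(T_i)=\sigma'\Gamma(T_i)$, and this is isomorphic to the column group of $K$ modulo $d_i/\sigma'$. By \eqref{eq:e}, $d_i/\sigma'$ divides $e$. Hence $d_{i+1}\le\sigma'\le\sigma$, which proves the claim.

If $s_i\ge r$, then \eqref{eq:e} gives $e=d_i$, so $d_{i+1}=1$. There are thus $O(\nu)$ stages, all with $s_i\le32r$. We have $s_0\log d_0\le\nu h$, and \eqref{eq:progress} gives $s_i\log d_i\le64h$ for $i\ge1$. The realizations produced in step (4) have total order
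\[
g\le\sum_i8s_i\Bigl(1+\frac{\log d_i}{b}\Bigr)=O(r\nu).
\]
It follows that each $T_i$ has a realization of order $m+O(r\nu)$ and length $O(\beta+b)$. By the bound on the entries in Lemma~\ref{lem:linearize}, we also have $\|T_i\|\le2^{O(b)}$.

Precision $\tau=O(b+\log d_i)$ therefore suffices in step (1). As $s_i\tau=\Ot(rb)$, this step is within the stated cost. Steps (2) and (3) cost $\Ot(rs_i^{\omega-1}\log d_i)=\Ot(r^\omega b)$, and step (4) costs $\Ot(r^2b)$.

The last matrix $T_i$ is an integer matrix $Z$ of length $O(b)$, which we compute by Lemma~\ref{lem:lift} with $X=I$. Collecting the subtracted terms gives
\[
\tfrac12\val(M)=Z+UD^{-1}V,
\]
where the realization has order $g$ and length $O(b)$, and $|\det D|$ is a known product of the $d_i$. We return
\begin{equation}
\label{eq:newbox}
\left(\begin{array}{cc|c}0&D&V\\ D^T&0&-U^T\\ \hline V^T&-U&Z+Z^T\end{array}\right).
\end{equation}
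Its value is the sum of $Z+UD^{-1}V$ and its transpose, which is $\val(M)$. Its interior has inertia $(g,0,g)$ and determinant $(-1)^g(\det D)^2$.
\end{proof}

\section{The Algorithm}
\label{sec:algorithm}

The algorithm splits the assembly recursively, and replaces the sum of the matrices in each part by a short box. We first say what such a replacement must preserve.

The \emph{response} of the box \eqref{eq:box} is the set of pairs of real vectors $(x,f)$ such that
\[
Eu+Fx=0\quad\text{and}\quad F^Tu+Hx=f\qquad\text{for some }u .
\]
If $E$ is nonsingular, this is the graph of $\val(M)$. Consider symmetric matrices $N$ indexed by the boundary of $M$ and by any number of new indices. We say that $M$ \emph{reduces} to a box $M'$ with \emph{offset} $(\iota,\delta)\in\Z^3\times\mathbb Q$ if the two boxes have the same boundary and the same response, and
\[
\In(M+N)=\In(M'+N)+\iota,\qquad \det(M+N)=\delta\det(M'+N)
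\]
for every such $N$.

Reductions compose, with the $\iota$ added and the $\delta$ multiplied. If $M$ reduces to $M'$, then $M+N$ reduces to $M'+N$ with the same offset, for any choice of boundary among the indices of $N$. Indeed, the equations defining the response of $M+N$ involve the interior of $M$ only through the response of $M$.

We use three kinds of reduction.
\begin{itemize}
\item[(R1)] If an interior row of $M$ is a linear combination of other interior rows, delete it and its column. The dependency is a kernel vector supported on the interior. So the response is unchanged, and the offset is $((0,1,0),0)$.
\item[(R2)] Replace a box having a nonsingular interior $E$ by one having a nonsingular interior $E'$ and the same value. Eliminating the interiors shows that the offset is $(\In(E)-\In(E'),\,\det E/\det E')$.
\item[(R3)] If $M$ has $h$ boundary indices and $\theta$ is an integer, replace $M$ by
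\begin{equation}
\label{eq:theta}
\left(\begin{array}{ccc|c}
E&F&0&0\\ F^T&H+\theta I&I&0\\ 0&I&0&-I\\ \hline 0&0&-I&-\theta I
\end{array}\right).
\end{equation}
Call the four groups of variables $u,y,z,x$. The third block row forces $y=x$, and then $f=-z-\theta x=F^Tu+Hx$. So the response is unchanged. Substituting $y=x+y'$ and using Remark~\ref{rem:hyperbolic} gives the offset $((-h,0,-h),(-1)^h)$.
\end{itemize}

For a connected part $Q$ of the assembly, let $M_Q=\sum_{a\in Q}B_a$. We regard it as a box whose boundary $\partial Q$ consists of the indices that occur both in a bag of $Q$ and in a bag outside $Q$. The procedure in Figure~\ref{fig:algorithm} returns a short box to which $M_Q$ reduces. It appends the offsets to a global list.

\begin{figure}[h]
{\tt
\begin{tabbing}
aaa\=aaa\=aaa\=\kill
\> Reduce($Q$)\\
\> {\bf input}: a connected part $Q$ of an assembly\\
\> {\bf output}: a short box with boundary $\partial Q$\\
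\> {\bf if} $Q=\{a\}$ {\bf then} $M\leftarrow B_a$\\
\> {\bf else}\\
\> \> delete an edge, leaving parts $Q_1,Q_2$ with at most $3|Q|/4$ nodes\\
\> \> $M\leftarrow$ Reduce($Q_1$) $+$ Reduce($Q_2$)\\
\> give $M$ the boundary $\partial Q$\\
\> {\bf return} the box obtained from $M$ by Lemma~\ref{lem:shrink}
\end{tabbing}}
\caption{Procedure \texttt{Reduce}.}
\label{fig:algorithm}
\end{figure}

To find the offset in (R2) we need the inertia of the discarded interior. We start with a matrix that is not too close to being singular. The error analysis is of the kind used in \cite{DDH}.

\begin{lemma}
\label{lem:numeric}
Let $E$ be a nonsingular symmetric integer matrix of order $m$ and length at most $\beta$, where $\beta\ge\nu$ and $\|E^{-1}\|\le2^\beta$. Then $\In(E)$ can be computed with high probability at cost $\Ot(m^\omega\beta)$.
\end{lemma}

\begin{proof}
Let $E_0=E-\theta2^{-\beta-\nu-1}I$ for a random integer $\theta$. It has the same inertia as $E$. The leading principal submatrices of $E$ have at most $m^2$ eigenvalues in all, and each is at distance less than $2^{-\beta-\nu-2}$ from at most one possible shift. So with high probability every leading principal submatrix of $E_0$ has an inverse of norm $2^{O(\beta)}$.

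Invert $E_0$ by the usual recursion on halves: invert the leading block, form its Schur complement, invert the complement, and assemble the inverse. In exact arithmetic, every matrix to be inverted is the Schur complement of one leading principal submatrix of $E_0$, possibly empty, in a larger one. Its inverse is a block of the inverse of the larger one. Hence both it and its inverse have norm $2^{O(\beta)}$. The $1\times1$ matrices at the bottom form a diagonal matrix congruent to $E_0$, so we only need their signs.

Choose $\kappa=2^{O(\beta)}$, larger than $8$ and than all these norms, so that inversion and the two block formulas are $\kappa$-Lipschitz within distance $1/\kappa$ of their exact arguments. Put $\varepsilon=(2\kappa)^{-\lceil\log m\rceil-5}$ and $\varepsilon_j=\varepsilon\kappa^{-4j}$. A call at depth $j$ receives a symmetric approximation $K$ of its exact argument, and must return a symmetric matrix within $\varepsilon_j$ of $K^{-1}$. It rounds its results to accuracy $\varepsilon_{j+1}$. Measured against exact computation from $K$, its Schur complement then has error at most $2\kappa\varepsilon_{j+1}$. The inverse of the complement has error at most $3\kappa^2\varepsilon_{j+1}$, and the assembled inverse has error at most $\kappa^4\varepsilon_{j+1}=\varepsilon_j$, as required.

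Let $\eta_j$ bound the distance between the arguments at depth $j$ and the exact ones. We may take $\eta_0=0$ and $\eta_{j+1}=\kappa\eta_j+\varepsilon$, so $\eta_j\le(2\kappa)^j\varepsilon\le\kappa^{-5}$. This keeps every step in the range of the Lipschitz bounds, and makes the signs at the bottom correct. All numbers have $\Ot(\beta)$ bits.
\end{proof}

Compression removes the condition on the inverse.

\begin{lemma}
\label{lem:dense}
The inertia of a symmetric integer matrix $M$ of order $m$ and length at most $\beta$ can be computed with high probability at cost $\Ot(m^\omega\beta)$.
\end{lemma}

\begin{proof}
We may take $\beta\ge\nu$. Using (F1) and (R1), with empty boundary, we may assume that $M$ is nonsingular. Put $\Lambda=\nu^3$. If $m\le\nu\Lambda$, use exact symmetric elimination with $1\times1$ and $2\times2$ pivots. All entries are quotients of minors, so this costs $\Ot(\beta)$. Otherwise let $r=\lceil m/\Lambda\rceil$.

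Let the columns of $V$ be orthonormal eigenvectors for the $r$ eigenvalues of $M$ of least absolute value. Since $|\det M|\ge1$ and $\|M\|\le2^{2\beta}$, all other eigenvalues have absolute value at least $\gamma=2^{-2\beta\Lambda}$.

Let $Y$ be an $m\times r$ matrix of independent random integers. Fix all columns of $Y$ but one, say $y$, and let $w$ be a unit vector orthogonal to the fixed columns of $V^TY$. Some entry of $Vw$ has absolute value at least $m^{-1/2}$. So $|w^TV^Ty|<\frac12m^{-1/2}$ has probability at most $2^{-\nu}$. Thus, with high probability, every column of $V^TY$ is at distance at least $\frac12m^{-1/2}$ from the span of the others, and $\|(V^TY)^{-1}\|\le2m$.

Write a unit vector as $x=x_1+x_2$, with $x_1$ in the column space of $V$ and $x_2$ orthogonal to it. Then
\[
\|x_2\|\le\|Mx\|/\gamma,\qquad \|x_1\|\le2m\bigl(\|Y^Tx\|+\|Y\|\,\|x_2\|\bigr),
\]
so $\|Mx\|+\|Y^Tx\|\ge2^{-O(\beta\Lambda)}$. Hence there is $\mu=2^{-O(\beta\Lambda)}$ with the following property: if $0\le\theta\le2^\nu$ and $x$ is a unit eigenvector of $M+\theta YY^T$ with eigenvalue in $[-\mu,\mu]$, then $\|Y^Tx\|^2\ge\mu$.

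The eigenvalues and unit eigenvectors of $M+\theta YY^T$ can be chosen analytic in $\theta$, and the derivative of an eigenvalue is then $\|Y^Tx\|^2$. So each eigenvalue is nondecreasing, and lies in $(-\mu/2,\mu/2)$ for at most one integer $\theta$ in this range. For a random integer $\theta$, the matrix $E=M+\theta YY^T$ therefore satisfies $\|E^{-1}\|\le2/\mu$ with high probability. Lemma~\ref{lem:numeric} gives $\In(E)$.

Now consider the box
\[
\begin{pmatrix}E&\theta Y\\ \theta Y^T&\theta I_r\end{pmatrix}.
\]
Eliminating its last block shows that its inertia is $\In(M)+(r,0,0)$. Its value has norm $2^{O(\beta\Lambda)}$. By \eqref{eq:den} and Hadamard's inequality, the group of its value has order at most $|\det E|\le2^{O(\beta m)}$. Theorem~\ref{thm:compress} therefore applies with $b=O(\beta\Lambda)$. It gives a box $M'$ of order $m'=O(\nu m/\Lambda)$ and length $\beta'=O(\beta\Lambda)$, and by (R2) it remains to find $\In(M')$. We do this recursively.

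The work before the recursive call is $\Ot(m^\omega\beta)$. Since $\Lambda=\nu^3$ and $C$ is large, we have $m'\le m/2$ and $m'^2\beta'\le m^2\beta/2$. Hence $m^\omega\beta$ at least halves with each call.
\end{proof}

The value of a box may be huge, or may not exist. The next lemma uses (R3) to pass to a value of norm at most two. It then bounds the denominators of this value in terms of the original matrix, regardless of any earlier compressions.

\begin{lemma}
\label{lem:shrink}
Let $r\ge\nu$, $t$ and $\ell'$ be given positive integers. Let $M$ be a box of order $m$ and length $\beta$ with at most $r$ boundary indices. Suppose that some box $\widehat M$, of order at most $rt$ and length at most $\ell'$, has the same response. At cost $\Ot((m+r)^\omega(\beta+t\ell'))$ one can compute from $M$, with high probability, a box of order $O(r\nu)$ and length $O(t(\ell'+\nu))$ to which $M$ reduces, together with the offset.
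\end{lemma}

\begin{proof}
By (F1) and (R1), we may assume that the interior rows of $M$ are independent. We may assume the same of $\widehat M$, which is used only in the analysis. Let $J$ consist of the columns of the identity matrix that belong to the boundary, and put
\[
M_\theta=M+\theta JJ^T,\qquad T_\theta=J^TM_\theta^{-1}J .
\]

Suppose that $\theta$ is not real and $M_\theta w=0$. The imaginary part of $w^*M_\theta w$ shows that $J^Tw=0$, and independence of the interior rows gives $w=0$. So $\det M_\theta$ is a nonzero polynomial in $\theta$. Fix a real $\theta_0$ at which it does not vanish. Then
\[
\det M_\theta=\det M_{\theta_0}\det\bigl(I+(\theta-\theta_0)T_{\theta_0}\bigr),\qquad
T_\theta=T_{\theta_0}\bigl(I+(\theta-\theta_0)T_{\theta_0}\bigr)^{-1}.
\]
The nonzero eigenvalues of $T_\theta$ are thus $1/(\theta-\theta_0+1/\alpha)$, where $\alpha$ runs over the nonzero eigenvalues of $T_{\theta_0}$. So for all but at most $r$ integers $\theta$, the matrix $M_\theta$ is nonsingular and $\|T_\theta\|\le2$. We choose $\theta$ to be a random integer.

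The vector $T_\theta f$ is the unique $x$ for which $(x,f-\theta x)$ belongs to the response. Define $\widehat M_\theta$ from $\widehat M$ in the same way. Taking $f=0$ shows that a kernel vector of $\widehat M_\theta$ vanishes on the boundary, and so is zero. Hence $\widehat M_\theta$ is nonsingular, and $T_\theta$ is also the boundary block of $\widehat M_\theta^{-1}$. By \eqref{eq:den} and Hadamard's inequality,
\[
\log|\Gamma(T_\theta)|\le\log|\det\widehat M_\theta|=O\bigl(rt(\ell'+\nu)\bigr).
\]

Apply (R3) with this $\theta$. The first three block rows and columns of \eqref{eq:theta} form a box with interior $M_\theta$, boundary $z$ and value $-T_\theta$. Compress this box by Theorem~\ref{thm:compress}, with $b=O(t(\ell'+\nu))$, and keep the entries in the last block row and column. This is a reduction by (R2), and the result has the required order and length. Its offset needs $\In(M_\theta)$ and $\det M_\theta$, which are given by Lemma~\ref{lem:dense} and (F3).
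\end{proof}

\begin{theorem}
\label{thm:main}
Let $B$ be a symmetric integer matrix of order $n$ and length at most $\ell$. Suppose that $B$ is given by a weighted slick $k$-expression, or by its nonzero entries and a tree decomposition of its graph with width $k$ and $O(n)$ bags. A randomized algorithm computes $\In(B)$ and $\det B$ exactly, with probability at least $1-(2n)^{-10}$, in $\Ot(k^{\omega-1}n\ell)$ bit operations.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:assembly}, it suffices to treat the matrix $B^+$ of an $O(k)$-assembly with $O(n/k)$ nodes. Run \texttt{Reduce} on the whole tree. The edge it asks for exists in every tree with at least two nodes and maximum degree at most three. The recursion has depth $O(\nu)$, so
\begin{equation}
\label{eq:sum}
\sum_Q|Q|=\Ot(n/k),
\end{equation}
where the sum is over all calls. Each part $Q$ is joined to the rest of the tree by $O(\nu)$ edges, and every index in $\partial Q$ lies in a bag at one of these edges. So there is $r=\Theta(k\nu)$ such that $|\partial Q|\le r$ and $M_Q$ has order at most $r|Q|$, for all $Q$. The length of $M_Q$ is at most $\ell'=\ell+\nu$.

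We show by induction that $M_Q$ reduces to the box returned for $Q$, and that this box has order $O(r\nu)$ and length $O(|Q|\ell')$. If $Q$ is a single node, then $M=M_Q$. Otherwise $M_Q=M_{Q_1}+M_{Q_2}$, the summands share only boundary indices, and $\partial Q\subseteq\partial Q_1\cup\partial Q_2$. Replacing the summands one at a time shows that $M_Q$ reduces to the box $M$ formed by the procedure. In particular, they have the same response. Lemma~\ref{lem:shrink}, with $\widehat M=M_Q$ and $t=|Q|$, completes the induction. The constants in its output bounds are absolute, so they do not grow along the recursion.

The box $M$ has order $\Ot(k)$ and length $\Ot(|Q|\ell)$. The call for $Q$ therefore costs $\Ot(k^\omega|Q|\ell)$, apart from its recursive calls. By \eqref{eq:sum}, the total is $\Ot(k^{\omega-1}n\ell)$.

The final box has order $\Ot(k)$ and length $\Ot(n\ell/k)$. Lemma~\ref{lem:dense} and (F3) give its inertia and determinant within the same bound. It remains to apply the offsets. Their numerators and denominators have $\Ot(n\ell)$ bits in total, and are multiplied in balanced trees at cost $\Ot(n\ell)$. A union bound gives the stated probability when $C$ is large. We abort any run that exceeds the time bound.
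\end{proof}

\begin{corollary}
\label{cor:locate}
Let a graph on $n$ vertices be given by a slick $k$-expression, or with a tree decomposition of width $k$ with $O(n)$ bags. Consider an interval whose endpoints are quotients of $\ell$-bit integers. The exact number of eigenvalues of the adjacency, Laplacian or signless Laplacian matrix in this interval can be computed with high probability in $\Ot(k^{\omega-1}n\ell)$ bit operations.
\end{corollary}

\begin{proof}
Let $K$ be the matrix in question. For each endpoint $p/q$, with $q>0$, apply Theorem~\ref{thm:main} to $qK-pI$.

In the case of an expression, the Laplacians require the degrees. They can be found with the clusters from Theorem~\ref{thm:assembly}. An upward pass counts the vertices with each label at the top of each cluster. A downward pass finds, for each such label, how many neighbors its vertices have outside the subtree. Both passes take $O(k^2)$ operations per cluster.
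\end{proof}

\section{Example}
\label{sec:example}

We illustrate Theorem~\ref{thm:compress}, using base $\xi=100$ for legibility. Let $A$ be the adjacency matrix of the path on eleven vertices, and let $M=2A+6I$. Take the two ends as the boundary. Eliminating the nine interior vertices gives
\[
\tfrac12\val(M)=3I-\frac1{6765}\begin{pmatrix}2584&1\\1&2584\end{pmatrix}.
\]
Since $2584^2\equiv1\pmod{6765}$, the last matrix is congruent modulo $6765$ to $uv^T$, where $u=(1,2584)^T$ and $v=(2584,1)^T$. So the group $\Gamma$ is cyclic, and one outer product accounts for all four fractional parts. Lemma~\ref{lem:linearize} gives
\[
D=\begin{pmatrix}100&65\\-1&67\end{pmatrix},\qquad
\Phi=\frac1{6765}\begin{pmatrix}1&100\\2584&1330\end{pmatrix},
\]
\[
U=\Phi D=\begin{pmatrix}0&1\\38&38\end{pmatrix},\qquad
V=\begin{pmatrix}84&1\\25&0\end{pmatrix}.
\]
What remains is an integer matrix:
\[
\tfrac12\val(M)=\begin{pmatrix}3&0\\37&3\end{pmatrix}-UD^{-1}V .
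\]
Formula \eqref{eq:newbox}, with $-U$ in place of $U$, now yields
\[
M'=\left(\begin{array}{rrrr|rr}
0&0&100&65&84&1\\
0&0&-1&67&25&0\\
100&-1&0&0&0&38\\
65&67&0&0&1&38\\ \hline
84&25&0&1&6&37\\
1&0&38&38&37&6
\end{array}\right).
\]
This box has the same value as $M$, and its entries are about half as long as the denominator of that value. The old interior has inertia $(9,0,0)$ and the new one has inertia $(2,0,2)$, so $\iota=(7,0,-2)$. The common value is positive definite, whence $\In(M')=(4,0,2)$ and $\In(M)=(11,0,0)$. As expected, every eigenvalue of the path exceeds $-3$.

\section{Applications}
\label{sec:appl}

Because the exponent of $k$ in Theorem~\ref{thm:main} is below two, the theorem is useful even when the width is as large as $\sqrt n$.

\begin{theorem}
\label{thm:planar}
Let $G$ be a graph on $n$ vertices that excludes a fixed minor. Each of the following can be computed exact, with high probability, in $\Ot(n^{(\omega+1)/2})$ bit operations:
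\begin{itemize}
\item[(a)] the inertia and determinant of a symmetric integer matrix of length $O(\log n)$ with graph $G$, and hence its number of eigenvalues in any interval with $O(\log n)$-bit rational endpoints;
\item[(b)] the absolute value of the determinant of any integer matrix of length $O(\log n)$ with graph $G$;
\item[(c)] the number of spanning trees of $G$;
\item[(d)] the number of perfect matchings of $G$, if $G$ is planar.
\end{itemize}
In particular, $O(n^{1.63})$ bit operations suffice.
\end{theorem}

\begin{proof}
A balanced separator of size $O(\sqrt n)$ can be found in time $O(n^{3/2})$ \cite{AST}. Applying this recursively gives a tree decomposition of width $O(\sqrt n)$ at cost $\Ot(n^{3/2})$. Part (a) now follows from Theorem~\ref{thm:main}.

For (b), let $K$ be the matrix. The symmetric matrix $\left(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\right)$ has determinant $\pm(\det K)^2$, and doubling each bag gives a tree decomposition for it.

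For (c), add $1$ to one diagonal entry of the Laplacian. By the matrix-tree theorem, the determinant of the result is the number of spanning trees.

For (d), a planar graph has a Kasteleyn orientation \cite{Kasteleyn}, which can be found in linear time. The determinant of its skew-symmetric adjacency matrix is the square of the number of perfect matchings, so (b) applies.

For the last statement, take $\omega=2.255$ \cite{OpenAI,DLSW}.
\end{proof}

One might hope to match the $O(n^{\omega/2})$ arithmetic operations of nested dissection. For determinants, the following reduction suggests that this is not possible.

\begin{theorem}
\label{thm:lower}
Suppose that $|\det K|$ can be computed in $O(n^\gamma)$ bit operations, where $\gamma\ge1$, for every matrix $K$ of order $n$ that has entries in $\{0,\pm1,\pm2\}$ and a planar graph. Then the $4$-cliques of any graph on $w$ vertices can be counted in $w^{2\gamma}\log^{O(1)}w$ bit operations by a randomized algorithm.
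\end{theorem}

\begin{proof}
Let $A$ be the adjacency matrix of the graph. Choose distinct primes $p_1,\dots,p_w>w^3$ of $O(\log w)$ bits, and let $P$ be their product. By Chinese remaindering, find integers $0\le\delta_i<P$ with $\delta_i\equiv A_{vi}\pmod{p_v}$ for all $v$. Put $\Delta=\diag(\delta_1,\dots,\delta_w)$ and write
\[
\det(xI-\Delta A)=\sum_{j=0}^wa_jx^{w-j}.
\]
Then $a_3=-2\sum\delta_i\delta_j\delta_l$, summed over all triangles $ijl$. Modulo $p_v$, this is $-2$ times the number of $4$-cliques containing $v$. So $a_3$ determines the answer.

We have $|a_j|\le\rho^j$ for $\rho=w^2P$. Let $x$ be the least power of two exceeding $8\rho^4$. Then $a_1,a_2,a_3$ can be recovered from $\det(xI-\Delta A)>0$ by successive rounding. Both $x$ and the $\delta_i$ have $O(w\log w)$ bits.

Put $T=\Delta A+(1-x)I$. We compute the map $y\mapsto Ty$ by an acyclic circuit in which each gate forms a linear combination of its inputs, with coefficients $\pm1$ or $2$. Draw it in a strip, with all edges running from left to right, the inputs on the left border, and the outputs in the same order on the right border. A $w\times w$ grid of wires forms $Ay$. With $O(w^2)$ further crossings, each $(Ay)_i$ is brought next to $y_i$. Horner's rule then forms $\delta_i(Ay)_i+(1-x)y_i$, using $O(1)$ gates and crossings per bit. In all, there are $O(w^2\log w)$ gates and crossings.

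Replace each crossing of values $a$ and $b$ by the usual planar gadget, which computes $s=a+b$ and then $s-a$ and $s-b$. Roll the strip into a cylinder, identifying each output with the corresponding input. The result is a planar digraph on $O(w^2\log w)$ vertices. Let $N$ be its weighted adjacency matrix, with rows indexed by the heads of edges.

The principal submatrix of $I-N$ on the vertices that were not identified is unitriangular, and its Schur complement is $I-T=xI-\Delta A$. Hence $\det(I-N)=\det(xI-\Delta A)$, and one call with $K=I-N$ suffices. The rest of the reduction costs $w^2\log^{O(1)}w$.
\end{proof}

The fastest method we know of for detecting a $4$-clique multiplies a $w\times w^2$ matrix by a $w^2\times w$ matrix \cite{EG}, and so takes time at least $w^3$. An exponent $\gamma<3/2$ would break this cubic barrier. Unless that happens, the exponent in Theorem~\ref{thm:planar}(b) is within about $1/8$ of optimal, and it is optimal if the exponent of matrix multiplication is two. The reduction also indicates why fast matrix multiplication enters. A subquadratic algorithm that avoided it would count $4$-cliques in time $O(w^{4-\varepsilon})$ without it as well.

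\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that the exact inertia and determinant of an integer matrix of width $k$ can be found in $\Ot(k^{\omega-1}n\ell)$ bit operations, by holding every intermediate Schur complement as a short integer box. Taking $k=n$ shows that a smaller exponent of $k$ would give the determinant of an arbitrary symmetric matrix faster than $n^\omega$.

The result is asymptotic. We have made no attempt to reduce the logarithmic factors, and for small $k$ a balanced elimination with ordinary fractions is far simpler. The algorithm is also of Monte Carlo type, and it would be good to have a deterministic version.

Theorem~\ref{thm:lower} uses negative entries and many digits of the determinant. It therefore says nothing about the number of perfect matchings of an unweighted planar graph, or about the inertia. Is counting planar perfect matchings as hard as counting $4$-cliques in the same sense? Can the exact inertia of a planar graph be found in $\Ot(n^{\omega/2})$ bit operations?

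Finally, our compression records only the order of the part of the cokernel that it discards. A version that kept its group structure could give the Smith form, and with it the critical group of a planar graph, in subquadratic time.

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3:801--808, 1990.

\bibitem{AY} N.~Alon and R.~Yuster. Matrix sparsification and nested dissection over arbitrary fields. \emph{J. ACM}, 60(4), 2013.

\bibitem{BLS} S.~Birmpilis, G.~Labahn, and A.~Storjohann. A fast algorithm for computing the Smith normal form with multipliers for a nonsingular integer matrix. \emph{J. Symbolic Comput.}, 116:146--182, 2023.

\bibitem{DDH} J.~Demmel, I.~Dumitriu, and O.~Holtz. Fast linear algebra is stable. \emph{Numer. Math.}, 108:59--91, 2007.

\bibitem{DLSW} M.~L. Do\u{g}an, V.~Lysikov, K.~Sakabe, and M.~Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.

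\bibitem{EGV} W.~Eberly, M.~Giesbrecht, and G.~Villard. On computing the determinant and Smith form of an integer matrix. In \emph{Proc. 41st FOCS}, pages 675--685, 2000.

\bibitem{EG} F.~Eisenbrand and F.~Grandoni. On the complexity of fixed parameter clique and dominating set. \emph{Theoret. Comput. Sci.}, 326:57--67, 2004.

\bibitem{FLPSW} F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, M.~Pilipczuk, and M.~Wrochna. Fully polynomial-time parameterized computations for graphs and matrices of low treewidth. \emph{ACM Trans. Algorithms}, 14(3), 2018.

\bibitem{FHJT} M.~F\"urer, C.~Hoppen, D.~P. Jacobs, and V.~Trevisan. Eigenvalue location in graphs of small clique-width. \emph{Linear Algebra Appl.}, 560:56--85, 2019.

\bibitem{FHT} M.~F\"urer, C.~Hoppen, and V.~Trevisan. Efficient diagonalization of symmetric matrices associated with graphs of small treewidth. arXiv:2109.02515, 2021.

\bibitem{GG} J.~von~zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.

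\bibitem{IMH} O.~H. Ibarra, S.~Moran, and R.~Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J. Algorithms}, 3:45--56, 1982.

\bibitem{JT} D.~P. Jacobs and V.~Trevisan. Locating the eigenvalues of trees. \emph{Linear Algebra Appl.}, 434:81--88, 2011.

\bibitem{JTT} D.~P. Jacobs, V.~Trevisan, and F.~Tura. Eigenvalue location in cographs. \emph{Discrete Appl. Math.}, 245:220--235, 2018.

\bibitem{KV} E.~Kaltofen and G.~Villard. On the complexity of computing determinants. \emph{Comput. Complexity}, 13:91--130, 2004.

\bibitem{Kasteleyn} P.~W. Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and Theoretical Physics}, pages 43--110. Academic Press, 1967.

\bibitem{Kelner} J.~A. Kelner. Solving linear systems in $\Ot(mn\log\frac{\kappa}{\epsilon})$ bit operations. arXiv:2609.38101, 2026.

\bibitem{LRT} R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.}, 16:346--358, 1979.

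\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Shah} R.~Shah. Fast Hermitian diagonalization with nearly optimal precision. arXiv:2408.09880, 2024.

\bibitem{Sobczyk} A.~Sobczyk. Deterministic complexity analysis of Hermitian eigenproblems. arXiv:2410.21550, 2024.

\bibitem{St00} A.~Storjohann. \emph{Algorithms for Matrix Canonical Forms}. PhD thesis, ETH Z\"urich, 2000.

\bibitem{St05} A.~Storjohann. The shifted number system for fast linear algebra on integer matrices. \emph{J. Complexity}, 21:609--650, 2005.

\bibitem{St15} A.~Storjohann. On the complexity of inverting integer and polynomial matrices. \emph{Comput. Complexity}, 24:777--821, 2015.

\end{thebibliography}

\end{document}
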